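\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Note}{Note}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
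\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\dd}{{\boldsymbol d}}
\newcommand{\yy}{{\boldsymbol y}}
\newcommand{\vss}{\widehat{\mathcal O}_{\mathrm{vir}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title{Symplectic Duality for $T^*Gr(k,n)$ in Coherent Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dinkins proved that the normalized vertex functions of $T^*Gr(k,n)$ and of its symplectic dual agree at a distinguished pair of fixed points. Each side of his identity is the Euler characteristic of a complex of sheaves attached to a space of quasimaps. We prove that the two complexes have isomorphic cohomology, in every cohomological degree and every equivariant weight. This holds for all $0<k<n$, and for a larger family of pairs of type $A$ quiver varieties. Our main tool is a complex of bimodules which lifts the first Macdonald operator and computes the tensor product with the tautological bundle on the Hilbert scheme of points in the plane.
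\end{abstract}

\section{Introduction}
\subsection{}
The vertex function of a Nakajima quiver variety records the equivariant Euler characteristics of the symmetrized virtual structure sheaf $\vss$ on spaces of quasimaps \cite{Ok}. Symplectic duality, or 3d mirror symmetry, predicts that the vertex functions of dual varieties determine each other once K\"ahler and equivariant parameters are exchanged \cite{AO}. For $X=T^*Gr(k,n)$ with $2k\le n$ and its dual $X^!$, Dinkins (\cite{D1}, Theorem 1) showed that at one pair of fixed points $p$, $p^!$ the relation is an equality:
\begin{equation}\label{dink}
\prod_{i\le n-k<j}\frac{\varphi(qa_j/a_i)}{\varphi(\hbar a_j/a_i)}\;\mathbf V_p
=\prod_{i=1}^k\frac{\varphi(\hbar t^{i-1}z)}{\varphi(t^{i-1}z)}\;\kappa\big(\mathbf V^!_{p^!}\big).
\end{equation}
Here $\varphi(x)=\prod_{i\ge0}(1-xq^i)$, $t=\hbar/q$, and $\kappa$ is the exchange of parameters.

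The prediction is also known for hypertoric varieties \cite{SZ} and for cotangent bundles of full flag varieties \cite{D2}. Botta and Dinkins \cite{BD} proved it for all bow varieties of finite type $A$, at all fixed points. These results are identities between Euler characteristics, and they do not determine the individual cohomology groups. Physics suggests that more is true. Series like those in (\ref{dink}) are characters of boundary chiral algebras, and dual boundary conditions should have equivalent algebras \cite{CDG}.

In this paper we prove that (\ref{dink}) holds before Euler characteristics are taken. We define two vector spaces $\cH$ and $\cH^!$, graded by cohomological degree and by all the parameters in (\ref{dink}). The first is built from differential forms on Quot schemes of the affine line. The second is built from the complex $(\Omega^\bullet,dW\wedge)$, where $W$ is a function whose critical locus describes the quasimap spaces of $X^!$, which are singular in general. The infinite products in (\ref{dink}) become Koszul complexes. Our main result, Theorem \ref{main}, is an isomorphism
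$$
\cH\cong\cH^!
$$
preserving all gradings. The Euler characteristics involve cancellation, so this does not follow from (\ref{dink}). We do not use (\ref{dink}), and we do not assume $2k\le n$. We also allow one framing of $X^!$ to have any rank $l$; the pair in \cite{D1} is the case $l=1$. Like (\ref{dink}), the theorem concerns the points $p$ and $p^!$. We do not obtain a cohomological version of the full theorem of \cite{BD}.

The proof runs as follows. Fix the degree $N$ of a quasimap to $X^!$ at the vertex $n-k$. Both sides then come from complexes of modules over $R=\C[x,y]^{\otimes N}\rtimes\fS_N$, or equivalently from complexes on the Hilbert scheme of $N$ points in $\C^2$. On the side of $X$, raising the power of $z$ by one means integrating over Hecke modifications at a moving point. On the side of $X^!$, it means tensoring with a universal sheaf. Theorem \ref{mac} matches these two operations. They also involve one odd variable, which we control by deforming $\C[x,y]$ to the Weyl algebra. This gives the result for modifications at ordered points. Finally we compare the two ways of forgetting the order, using cohomology sheaves on the Hilbert scheme.

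Section 2 describes the varieties and their quasimap spaces. In Section 3 we define $\cH$ and $\cH^!$ and compute their Euler characteristics. The main theorem is stated in Section 4 and proven in Section 5.

\subsection{Related work}
The proof relies on theorems of Haiman \cite{H1,H2}, Bridgeland--King--Reid \cite{BKR}, Ginzburg \cite{Gi} and Saito \cite{Sa}. Its outline follows \cite{D1}, where a difference operator is traded for a descendant. The exchange of Hecke operators with tensor products is the guiding principle of the Dolbeault Langlands correspondence, see \cite{Ar,To}. In $K$-theory, Theorem \ref{mac} is the eigenvalue formula for the operator $D_0$ of \cite{GHT}, see also \cite{KZ}. Its value on the structure sheaf is a theorem of Scala \cite{Sc}, and its proof uses the extension technique of perverse coherent sheaves \cite{AB}.

Differential forms on Laumon spaces were related to Macdonald polynomials in \cite{BFS}. Tamagni \cite{Ta} presents all spaces of based quasimaps to Nakajima varieties as critical loci; we use a smaller presentation adapted to $p^!$. The critical cohomology of quasimap spaces, which differs from the coherent cohomology considered here, is studied in \cite{BT}.

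\section{Two quiver varieties}
Fix $k,m,l\ge1$ and put $n=k+m$ and $V=\C^k$. We call a framed representation stable if no nonzero subrepresentation is killed by the maps to the framing. For $X^!$ this differs from \cite{D1} by transposing all maps.

\subsection{The variety $X$}
Let $X$ be the quiver variety of type $A_l$ with all dimensions equal to $k$, with framing $V$ at the first vertex and framing $\C^m$ at the last. For $l=1$ this is $T^*Gr(k,n)$. At the point $p$ the maps $\C^k\to\dots\to\C^k\to V$ are isomorphisms and all other maps vanish.

For $\dd=(d_1,\dots,d_l)$, let $Q_\dd$ be the nested Quot scheme of chains of $\C[x]$-modules
$$
V[x]=\cK_0\supset\cK_1\supset\dots\supset\cK_l,\qquad \dim\cK_{i-1}/\cK_i=d_i .
$$
It is smooth of dimension $k|\dd|$. We write $\cK=\cK_l$, and regard it as a locally free sheaf of infinite rank on $Q_\dd$ with an action of $x$. Put $\cT=(V[x]\otimes\cO)/\cK$.

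\subsection{The variety $X^!$}
Let $X^!$ be the quiver variety of type $A_{n-1}$ with dimensions $\mathsf v_i=\min(i,k,m,n-i)$, with framing $\C$ at the vertex $k$ and framing $\C^l$ at the vertex $m$. Let $\Pi$ be the preprojective algebra. The injective hull $\sM$ of the simple $\Pi$-module at $k$ has dimension $\mathsf v$, and it is also the projective cover of the simple module at $m$. The point $p^!$ is $\sM$, with a map $\sM_k\to\C$ which is nonzero on the socle and with all other framing maps zero. It corresponds to the rectangular partition in \cite{D1}.

Let $A=\C[x,y]$, and let $A_k\subset A$ be the span of the $x^ry^j$ with $j<k$. Put $G=GL_N$ and $\fg=\mathfrak{gl}_N$. For a sequence $\alpha$ of nonnegative integers with sum $N$, let $Fl_\alpha$ be the variety of flags $\mathsf F$ in $\C^N$ with $\dim\mathsf F_i/\mathsf F_{i-1}=\alpha_i$, and let $\delta_\alpha$ be its dimension. Write $\fp(\mathsf F)\supset\fn(\mathsf F)$ for the parabolic subalgebra and its nilradical. Then
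$$
\tilde\fg_\alpha=\{(\mathsf F,B):B\in\fp(\mathsf F)\},\qquad T^*Fl_\alpha=\{(\mathsf F,\nu):\nu\in\fn(\mathsf F)\}.
$$
For $\alpha$ with $k$ parts and $\beta$ with $m$ parts, both with sum $N$, define
$$
Y_{\alpha,\beta}=\big\{(\mathsf F',B,\mathsf F,\nu,I)\in\tilde\fg_\beta\times T^*Fl_\alpha\times\C^N\big\}^{st}\big/G,\qquad W=\tr(B\nu).
$$
Stability means that the map $A_k\to\C^N$, $x^ry^j\mapsto B^r\nu^jI$, is onto. The quotient is smooth of dimension $N+2\delta_\alpha$. It carries the bundle $\cT$ with fiber $\C^N$, and we put
$$
\cK^!=\ker(A_k\otimes\cO\to\cT).
$$
We write $Y_\alpha$ for the same quotient with $\fg$ in place of $\tilde\fg_\beta$.

\subsection{Quasimaps}
A quasimap based at a point is a representation of the doubled quiver in vector bundles on $\bP^1=\bA^1\cup\infty$ which has trivial framing bundles, satisfies the moment map equations, and has the given point as its fiber at $\infty$.

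\begin{Proposition}\label{qm}
The quasimaps to $X$ based at $p$ form the total space of $(\cT^*)^{\oplus m}$ over $\bigsqcup Q_\dd$. The quasimaps to $X^!$ based at $p^!$ form the total space of $(\cT^*)^{\oplus l}$ over $\Crit(W)\subset\bigsqcup Y_{\alpha,\beta}$. The degree $(e_1,\dots,e_{n-1})$ of the latter is given by
$$
\alpha_i=e_{m+i-1}-e_{m+i},\qquad\beta_j=e_{m-j+1}-e_{m-j},\qquad e_0=e_n=0 .
$$
\end{Proposition}
\begin{proof}
By stability each bundle embeds in a trivial one, so it has no nonzero section vanishing at $\infty$. Hence in both cases the maps out of the framing are zero.

For $X$, the maps which are invertible at $\infty$ give a point of $Q_\dd$. The moment map equations then kill the opposite maps. What remains is a map $\cK\to\cO^m$ vanishing at $\infty$, and $H^0(\cK^*(-1))=H^1(\cK(-1))^*=\cT^*$.

For $X^!$, the bundles form a sheaf of $\Pi$-modules. The framing map at $k$ is the same as a $\Pi$-linear map to $\sM\otimes\cO$, invertible at $\infty$. Its cokernel $T=\bigoplus T_i$ is an arbitrary finite-dimensional $\Pi[x]$-module with a generator $I\in T_m$, and $e_i=\dim T_i$. The other framing contributes $(T_m^*)^{\oplus l}$ as before. The arrows of $T$ pointing away from $m$ are onto. So $T$ is given by $T_m$, the two flags of kernels, the action $B$ of $x$, and the loop $\nu$ of length two at $m$. The relations say that $B$ preserves both flags, that $\nu$ lowers both, and that $[B,\nu]=0$. These are the equations $dW=0$: varying $B$ gives $\nu\in\fn(\mathsf F')$, varying $\nu$ gives $B\in\fp(\mathsf F)$, and varying the flags gives $[B,\nu]=0$. Given these equations, stability says that $I$ generates $T$. All the constructions work in families.
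\end{proof}

\section{Vertex functions and vertex spaces}
Let $\bT$ be a two-dimensional torus with coordinates $q,t$, and put $\hbar=qt$. We give $x$ and the entries of $B$ the weight $q$, and we give $y$ and the entries of $\nu$ the weight $t$. The space $V$ has character $a_{m+1}+\dots+a_n$. All sheaves, modules and maps below are equivariant. A monomial in front of an object denotes a twist, and tensor products obey the sign rule.

\subsection{Vertex functions}
We recall the terms of (\ref{dink}), so here $l=1$ and $k\le m$. With $(x)_d=\varphi(x)/\varphi(xq^d)$,
$$
\mathbf V_p=\sum_{d_{m+1},\dots,d_n\ge0}z^{\sum d_j}\prod_{i=1}^n\prod_{j>m}\frac{(\hbar a_j/a_i)_{d_j}}{(qa_j/a_i)_{d_j}}\prod_{i,j>m}\frac{(qa_j/a_i)_{d_j-d_i}}{(\hbar a_j/a_i)_{d_j-d_i}} .
$$
The map $\kappa$ sends the equivariant parameters $\hbar^!$ and $u$ of $X^!$ to $t^{-1}$ and $zt^k$. It sends the K\"ahler parameter $z_i^!$ to $a_{i+1}/a_i$ times $\hbar^{-1}$, $1$ or $\hbar$, according as $i<k$, $k\le i<m$ or $i\ge m$.

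Put $\Exp(\sum n_ww)=\prod(1-w)^{-n_w}$. In the notation of Proposition \ref{qm}, a fixed quasimap to $X^!$ is a $\bT$-fixed quotient $T$ of $\sM[x]$. Writing modules for their characters, put $\sM_i=1+t+\dots+t^{\mathsf v_i-1}$ and $\cV_i=\sM_i-(1-q)T_i$. The formula of \cite{D1}, Section 4.4, reads
$$
\kappa(\mathbf V^!_{p^!})=\sum_T\prod_i\kappa(z_i^!)^{e_i}\,\Exp\Big(\frac{q-t^{-1}}{1-q}\big(\Pol(\sM)-\Pol(\cV)+zt(\sM_m-\cV_m)\big)\Big),
$$
$$
\Pol(\cV)=\sum_{i<m}\cV_{i+1}\cV_i^*+t\sum_{i\ge m}\cV_{i+1}\cV_i^*+t^{1-k}\cV_k-\sum_i\cV_i\cV_i^* .
$$

\subsection{Vertex spaces}
For a smooth variety let $\Omega=\bigoplus_j\Omega^j$ be the algebra of forms, with zero differential. We grade it in one of two ways:
\begin{itemize}
\item on Quot schemes, $\Omega^1$ lies in degree $-1$ and is twisted by $t$;
\item on all other varieties, $\Omega^1$ lies in degree $1$ and is twisted by $\hbar^{-1}$.
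\end{itemize}
Thus $dW$ is invariant and has degree $1$.

For a locally free sheaf $\cE$, let $J(\cE)$ be the $\Omega$-module generated by the sections $e$ of $\cE$ and by symbols $de$, additive in $e$, with $d(fe)=df\,e+f\,de$. These are the forms on the total space of $\cE^*$ which are linear along the fibers. The functor $J$ is exact, and a frame $e_i$ of $\cE$ gives an $\Omega$-basis $e_i,de_i$. We grade $J(\cE)$ by treating $e$ as a function and $de$ as a one-form. Let $E(\cE)$ be the same module, shifted and twisted so that $de$ has degree $0$ and the weight of $e$. So $E=t^{-1}J[-1]$ on $Q_\dd$ and $E=\hbar J[1]$ on $Y_{\alpha,\beta}$.

Let $U$ and $U^!$ be vector spaces with characters $\sum_{i\le m}\hbar/a_i$ and $z_1+\dots+z_l$. Put
$$
v^\alpha=\prod_{i=1}^ka_{m+i}^{\alpha_i},\qquad u^\beta=\prod_{j=1}^m(\hbar/a_{m+1-j})^{\beta_j}.
$$

\begin{Definition}
The vertex spaces of $(X,p)$ and $(X^!,p^!)$ are
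\begin{align*}
\cH&=\bigoplus_\dd z^\dd\;\bH^*\big(Q_\dd,\ \Sym_\Omega(E(\cK)\otimes U)\big),\\
\cH^!&=\bigoplus_{\alpha,\beta}v^\alpha u^\beta\hbar^{\delta_\alpha}\,\bH^*\big(Y_{\alpha,\beta},\ (\Sym_\Omega(E(\cK^!)\otimes U^!),\,dW\wedge)\big)[2\delta_\alpha].
\end{align*}
\end{Definition}

To interpret the definition, replace $E(\cK)$ by the quasi-isomorphic complex $E(V[x]\otimes\cO)\to E(\cT)$, and do the same for $\cK^!$. Up to an even regrading, the term $E(\cT)$ contributes the forms on the total spaces of Proposition \ref{qm}. Equipped with the differential $0$, respectively $dW\wedge$, these forms represent $\vss$. The other term tensors this complex with the Koszul complex of certain functions and of their differentials. For $X$ the functions are the Taylor coefficients at $\infty$ of the map $\cK\to\cO^m$, and for $X^!$ they are the analogous coefficients of the map to $\cO^l$.

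\subsection{Euler characteristics}
Both $Q_\dd$ and $\Crit(W)$ are proper over symmetric powers of $\bA^1$. Together with the resolutions just described, this shows that $\cH$ and $\cH^!$ have finite-dimensional weight spaces, and that their Euler characteristics can be computed by localization.

\begin{Proposition}\label{euler}
For $l=1$ and $k\le m$, the Euler characteristics of $\cH$ and $\cH^!$ are the left and right sides of (\ref{dink}).
\end{Proposition}
\begin{proof}
At a fixed point of $Q_d$, the character of $\cK$ is $\sum_{j>m}a_jq^{d_j}/(1-q)$. The cotangent weights are $w=q^{d_j-r}a_j/a_i$ with $i,j>m$ and $0\le r<d_i$. The point contributes
$$
\prod_w\frac{1-tw}{1-w}\prod_{i\le m<j}\frac{\varphi(q^{1+d_j}a_j/a_i)}{\varphi(\hbar q^{d_j}a_j/a_i)},
$$
which proves the first claim.

The fixed points of $\Crit(W)$ are the quotients $T$ above, and they are isolated and reduced. At such a point $\cK^!=\cV_m/(1-q)$. So the symmetric algebra contributes $\Exp(z(1-\hbar)\cV_m/(1-q))$. This is the prefactor on the right of (\ref{dink}) times the factor of $\kappa(\mathbf V^!_{p^!})$ that contains $z$.

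For $P=\sum n_ww$ put $\langle P\rangle=\prod(-w/\hbar)^{n_w}\Exp(P-\hbar P^*)$. By virtual localization, $(\Omega,dW\wedge)$ contributes $\langle P_Y\rangle$, where
$$
P_Y=q(\fg-\fn')+\fn'+t\fn^*+\fn+T_m^*-\fg,\qquad\fn=\fn(\mathsf F),\quad\fn'=\fn(\mathsf F'),
$$
is the cotangent character. Put $P_X=q(\Pol(\sM)-\Pol(\cV))/(1-q)$. The exponents of $q$ in neighbouring $\cV_i$ interlace, so $P_X$ contains neither $1$ nor $\hbar$. Hence the remaining factor $\Exp((1-\hbar^{-1})P_X)$ of $\kappa(\mathbf V^!_{p^!})$ equals $\langle P_X\rangle$.

Write $\equiv$ for equality modulo sums $w+\hbar/w$. Adding one such sum to $P$ divides $\langle P\rangle$ by $\hbar$. Put $P_0=T_m^*+(1-q)(\fn+\fn'-\fg)$. Then $P_Y=P_0+t\fn^*+q\fn$, so $\hbar^{\delta_\alpha}\langle P_Y\rangle=\langle P_0\rangle$. Let $i\to j$ run over the edges directed away from $m$. Expanding $P_X$ and using $qf\equiv-tf^*$ gives
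\begin{multline*}
P_X\equiv\sum_jT_j^*\Big((1+t)\sM_j-\sum_{i\to j}\sM_i-t\sum_{j\to i}\sM_i-\delta_{jk}t^k\Big)\\
+(1-q)\Big(\sum_{i\to j}T_iT_j^*-\sum_iT_iT_i^*\Big).
\end{multline*}
The first bracket is $\delta_{jm}$ and the second is $\fn+\fn'-\fg$. So $P_X\equiv P_0$. The rank of $P_0$ is $N=e_m$, and the rank of $P_X$ is
$$
e_k+\sum_ie_i(\mathsf v_{i-1}-\mathsf v_{i+1})=N+2\sum_{i>m}e_i-2\sum_{i<k}e_i .
$$
Therefore $\prod\kappa(z_i^!)^{e_i}\langle P_X\rangle=\hbar^N\prod(a_{i+1}/a_i)^{e_i}\langle P_0\rangle=v^\alpha u^\beta\hbar^{\delta_\alpha}\langle P_Y\rangle$.
\end{proof}

\section{Symplectic duality of $X$ and $X^!$}
Write $\Sym^\beta=\bigotimes_j\Sym^{\beta_j}$, with all products taken over $\Omega$.

\begin{Theorem}\label{main}
For all $k,m,l\ge1$ there is an isomorphism $\cH\cong\cH^!$ which preserves the cohomological degree and the weights in $q$, $t$, $a_1,\dots,a_n$, $z_1,\dots,z_l$. In particular, for all $i$, $\dd$, $\alpha$, $\beta$ there is an isomorphism of $\bT$-modules
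$$
\bH^i\big(Q_\dd,\Sym^\beta E(\cK)\big)_\alpha\;\cong\;\hbar^{\delta_\alpha}\,\bH^{i+2\delta_\alpha}\big(Y_{\alpha,\beta},(\Sym^\dd E(\cK^!),dW\wedge)\big),
$$
where the subscript denotes the weight space of weight $v^\alpha$.
\end{Theorem}

The proof occupies Section 5. By Proposition \ref{euler}, the theorem implies (\ref{dink}). It also shows that $GL(V)\times GL(U)$ acts on each cohomological degree of $\cH^!$, mixing the different quasimap spaces, and that $GL(U^!)$ acts likewise on $\cH$. We do not claim that the isomorphism is canonical.

\begin{Note}
The Euler characteristic loses information. Take $k=2$ and $m=l=d=1$. Then $Q_1=\bP^1\times\bA^1$ and $\cK\cong\cO(-1)\oplus(x-s)V[x]$, where $s$ is the coordinate on $\bA^1$. Let $\sigma$ record the cohomological degree. For $\alpha=(1,1)$ and $\beta=(2)$, the left side has Poincar\'e series
$$
\frac{(1+\sigma/t)^2(1+\hbar/\sigma)(t+q^2)}{(1-q)^3}.
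$$
The weight $q^2$, for example, occurs in both degrees $0$ and $1$.
\end{Note}

\begin{Note}
The Koszul differentials cannot be dropped. Let $k=m=l=1$ and $a=a_2/a_1$. Counted without signs, the forms on the two quasimap spaces have characters
$$
g=\sum_dz^d\frac{(-\hbar)_d(-\hbar a)_d}{(q)_d(qa)_d},\qquad g^!=\sum_e(\hbar a)^e\frac{(-q/\hbar)_e(-z)_e}{(q)_e(\hbar z)_e}.
$$
Without the differentials, the theorem would say that $g/g|_{a=0}=g^!/g^!|_{z=0}$. But the coefficients of $a$ on the two sides are $\frac{(q+\hbar)(1+\hbar)z}{(1-q)(1\pm\hbar z)}$, with opposite choices of sign.
\end{Note}

\section{Hecke modifications and tautological bundles}
Fix $N$. Put $R=A^{\otimes N}\rtimes\fS_N$, where the $i$th copy of $A$ has variables $\mathsf p_i=(x_i,y_i)$, and write $\yy=(y_1,\dots,y_N)$. Let $M_0$ be the $R$-module $V[x]^{\otimes N}$, with $\yy$ acting by zero. Modules need not be finitely generated.

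\subsection{The Hilbert scheme}
Let $\Hilb$ be the Hilbert scheme of $N$ points in $\C^2$. It is the quotient by $G$ of the set of triples $(B,C,I)$ with $[B,C]=0$ and $I$ cyclic. Its tautological bundle $\cT$ receives a surjection
$$
\ev:A\otimes\cO\to\cT,\qquad x^ry^j\mapsto B^rC^jI .
$$
Let $\cP$ be the direct image of the structure sheaf of the isospectral Hilbert scheme. The algebra $R$ acts on $\cP$. We use the following results of \cite{H1,H2,BKR}.
\begin{enumerate}
\item[(H1)] The isospectral Hilbert scheme is normal and $\cP$ is a vector bundle. Moreover $\cP^{\fS_N}=\cO$, $\cP^{\sgn}=\det\cT$ and $\cP^*\cong\cP\otimes\sgn\otimes\det\cT^{-1}$.
\item[(H2)] We have $R\Gamma(\cP\otimes\cP^*)=R$. The functor $\Phi=R\Gamma(\cP\otimes-)$ is an equivalence $D(\Hilb)\to D(R)$, with inverse $\cP^*\otimes^L_R-$.
\item[(H3)] $R\Gamma(\cP\otimes\cT)$ is the coordinate ring of the reduced union of the subspaces $\mathsf p_i=\mathsf p_0$ in $\C^{2N}\times\C^2$, where $\mathsf p_0=(x_0,y_0)$ is the last factor.
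\item[(H4)] The fibers of $\Hilb\to\Sym^N\C^2$ have dimension at most $N-1$.
\end{enumerate}
For $M\in D(R)$, let $\sh^i(M)$ be the $i$th cohomology sheaf of $\Phi^{-1}M$. Put $\sT(M)=\Phi(\cT\otimes\Phi^{-1}M)$. We have a natural map $\ev:A\otimes M\to\sT(M)$.

\subsection{The Harish-Chandra module}
Let $\pi:Y\to Z$ be a projective map of smooth varieties of the same dimension $D$, and let $\vartheta$ be the tautological one-form on $T^*Z$. Put
$$
\cG(\pi)=(\Omega^D_Z)^{-1}\otimes R\pi_*\big(\Omega_Y\otimes_{\cO_Z}\cO_{T^*Z},\,-\vartheta\wedge\big),
$$
where $\Omega^D_Z$ carries its degree and twist. By Laumon's formula \cite{La} and Saito's strictness theorem for projective direct images \cite{Sa}, $\cG(\pi)$ is the associated graded of the $\mathcal D$-module direct image $\pi_+\cO_Y$ for the Hodge filtration.

\begin{Lemma}\label{proj}
Let $\mathsf E$ be a locally free $\Omega_Z$-module, bounded in degree, and let $\omega$ be a one-form on $Z$. Then
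$$
R\pi_*(\Omega_Y\otimes_{\Omega_Z}\mathsf E,\ \omega\wedge)\cong\big(\mathsf E\otimes_{\cO_Z}\cG(\pi),\ (\omega+\vartheta)\wedge\big).
$$
\end{Lemma}
\begin{proof}
Write locally $\vartheta=\sum p_i\,dz_i$, and put $\zeta_i=dz_i\otimes1-1\otimes dz_i$. By the projection formula, the right side is the direct image of $(\Omega_Z^D)^{-1}\otimes\mathsf E\otimes_\cO\Omega_Y[p_1,\dots,p_D]$ with differential $\omega\otimes1+\sum p_i\zeta_i$. Multiplication by $\zeta_1\cdots\zeta_D/dz_1\cdots dz_D$ is a globally defined chain map from $\Omega_Y\otimes_{\Omega_Z}\mathsf E$ to this complex. For $\omega=0$ it is a quasi-isomorphism, because $\mathsf E\otimes_\cO\Omega_Y$ is free over the exterior algebra on the $\zeta_i$. In general, filter by the cohomological degree minus the degree in the $p_i$. This number is bounded above, is preserved by $\sum p_i\zeta_i$, and is raised by $\omega$.
\end{proof}

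Let $\cM$ be the direct image of $\cO$ under the map $\tilde\fg_{(1^N)}\to\fg\times\C^N$ which records $B$ and its ordered eigenvalues $x_i$. It is a simple $G\times\fS_N$-equivariant $\mathcal D$-module \cite{HK}. Write the tautological form on $T^*(\fg\times\C^N)$ as $\sum y_i\,dx_i-\tr(C\,dB)$. Let $\fX$ be the normalization of the variety of commuting pairs $(B,C)$ with ordered joint spectrum $\mathsf p_1,\dots,\mathsf p_N$. Ginzburg (\cite{Gi}, Theorem 1.3.3 and Section 1.4) proved that there is an equivariant isomorphism
$$
\gr\cM\cong\cO_\fX
$$
for the Hodge filtration. By the normality in (H1), the sheaf on $\Hilb$ induced by $\cO_\fX$ is $\cP$.

Let $\cG_\alpha$ be $\cG(\pi)$ for $\pi:\tilde\fg_\alpha\to\fg$. It lives on the space of pairs $(B,C)$. We will often use the following rule. Let $0\to\cE'\to\cE\to\cE''\to0$ be an exact sequence of bundles, and let $s$ be a section of $\cE$ whose image in $\cE''$ is regular, with zero scheme $Z''$. Then
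\begin{equation}\label{kos}
(\Lambda^\bullet\cE,s\wedge)\simeq(\Lambda^\bullet\cE',s\wedge)|_{Z''}\otimes\det\cE''\,[-\operatorname{rk}\cE''].
\end{equation}

\begin{Lemma}\label{springer}
The sequence $\yy$ is regular on $\cO_\fX$, and
\begin{enumerate}
\item[(a)] $\cG_\alpha\cong q^{-\binom N2}\big(\cO_\fX/(\yy)\otimes\sgn\big)^{\fS_\alpha}$;
\item[(b)] the direct image of $(\Omega_{T^*Fl_\alpha}\otimes\C[\fg],\tr(B\,d\nu)\wedge)$ under $(B,\mathsf F,\nu)\mapsto(B,\nu)$ is $\hbar^{-\delta_\alpha}\cG_\alpha[-2\delta_\alpha]$;
\item[(c)] $\Phi^{-1}M_0\cong\bigoplus_\alpha v^\alpha q^{\binom N2}\cG_\alpha\otimes\det\cT^{-1}$, where $\alpha$ has $k$ parts and $\cG_\alpha$ denotes the induced sheaf on $\Hilb$. This sheaf is supported on the set $C^k=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The maps $\tilde\fg_\alpha\to\fg$ are small, so the direct images $\mathcal L_\alpha$ of $\cO$ are intermediate extensions of permutation local systems. Hence $\mathcal L_\alpha=\mathcal L_{(1^N)}^{\fS_\alpha}$ as Hodge modules. Also $\mathcal L_{(1^N)}$ is the direct image of $\cM$ under a projection which is finite on its support. By strictness, the Koszul complex of $\yy$ on $\cO_\fX$ resolves $\gr\mathcal L_{(1^N)}$. Since $\cM$ is simple, its equivariant structure is unique up to a character. This gives regularity, and it gives (a) up to a character of $\fS_N\times\bT$ independent of $\alpha$.

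To find the character, take $\alpha=(N)$, where $\cG_\alpha=\cO_{\{C=0\}}$. The invariants of $\cO_\fX/(\yy)$ are nonzero at every commuting pair with $C$ nilpotent, so the character of $\fS_N$ is $\sgn$. Along $C=0$, the bundle $\cP^{\sgn}=\det\cT$ is generated by $1\wedge x\wedge\dots\wedge x^{N-1}$. This fixes the weight.

For (b), apply (\ref{kos}) to the given complex and to the complex defining $\cG_\alpha$, taking $\cE'=\Omega^1_{Fl_\alpha}$ in both cases. The quotients $\cE''$ are $q^{-1}\fn^*$ and $t^{-1}\fp^*$. Both complexes reduce to the Koszul complex of $\pm[B,C]$ on $\{B\in\fp(\mathsf F),\ C\in\fn(\mathsf F)\}$. Since $\det\fp=\det\fn$, the twists are $q^{-\delta_\alpha}\det\fn^*[-\delta_\alpha]$ and $t^{\delta_\alpha}\det\fn^*[\delta_\alpha]$ respectively. This proves (b).

By (H2), $\Phi^{-1}M_0=\bigoplus v^\alpha(\cP^*/(\yy))^{\fS_\alpha}$. So (c) follows from (H1), (a) and (b).
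\end{proof}

\subsection{A lift of the Macdonald operator}
For an $R$-module $M$ and $S\subset\{1,\dots,N\}$, let $M_S$ be the coinvariants of
$$
(M\otimes\C[x_0,y_0])\big/(x_i-x_0,\ y_i-y_0:\ i\in S)
$$
under the permutations of $S$. The surjections $M_S\to M_{S'}$ for $S\subset S'$ form a commutative cube. Its total complex $\bD(M)$ has terms
$$
\bD^r(M)=\bigoplus_{|S|=r}M_S\otimes\det\C^S ,
$$
and it is a complex of $R\otimes A$-modules. Put $\bD^+(M)=\bD^{\ge1}(M)[1]$. The first differential is a map $A\otimes M\to\bD^+(M)$. We write $\bD^r$ and $\bD^+$ for the bimodules obtained from $M=R$, so that $\bD^+(M)=\bD^+\otimes_RM$.

\begin{Theorem}\label{mac}
In the derived category of $R$-bimodules,
$$
\bD^+\cong\bB:=R\Gamma(\Hilb,\cP\otimes\cT\otimes\cP^*),
$$
compatibly with the maps from $A\otimes R$. Consequently $\sT(M)\cong\bD^+\otimes^L_RM$, and this identifies $\ev$ with the first differential.
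\end{Theorem}
\begin{proof}
Put $\Sigma=\Sym^N\C^2\times\C^2$. Both sides are complexes of modules over the algebra $\Lambda=(R\otimes_{Z(R)}R^{op})\otimes A$, which is finite over $\C[\Sigma]$. They lie in nonnegative degrees and have finitely generated cohomology. For a scheme point $\xi\in\Sigma$, let $b$ be its codimension and let $a$ be the multiplicity of $\mathsf p_0$ in the cycle. The set $\Sigma_a$ of points of multiplicity at least $a$ is irreducible of codimension $2a$, so $b\ge2a$.

\'Etale locally near $\xi$, the Hilbert scheme is a product of the Hilbert schemes of $a$ and $N-a$ points. Correspondingly $R$ becomes a matrix algebra over the tensor product of the algebras $R$ for $a$ and $N-a$ points. By (H2), each of $\bD^+$ and $\bB$ becomes the same complex for $a$ points, tensored with the regular bimodule for $N-a$ points. We call this factorization.

\emph{Step 1: upper bounds.} We claim that $\bB_\xi$ lies in degrees $\le a-2$ if $a\ge2$, and that $\bD^+_\xi$ lies in degrees $\le a-3$ if $a\ge3$. By factorization we may take $N=a$. By (H4), $H^{a-1}$ is right exact on $\Hilb$ and higher cohomology vanishes. Since $\cT$ is globally generated and $H^{a-1}(\cP\otimes\cP^*)=0$, the first claim follows.

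For the second, note that the left module $R$ is a summand of $M=(\C^N\otimes A)^{\otimes N}$. On $\bP^{N-1}$ consider the $N$th tensor power, over $\cO[x_0,y_0]$, of the complex
$$
\C^N\otimes A\otimes\cO[x_0,y_0]\longrightarrow\cO(1)[x_0,y_0],\qquad(x,y)\mapsto(x_0,y_0).
$$
Its terms have no higher cohomology, and its complex of sections is $\bD(M)$. The displayed map is onto, and its kernel is a sum of copies of $\cO$ and of $\mathcal U=\ker(\C^N\otimes\cO\to\cO(1))$. So $H^i(\bD(M))$ is a sum of groups $H^i(\mathbb S_\lambda\mathcal U)$ with $|\lambda|\le a$. By Bott's theorem, such a group vanishes unless $(\lambda_1-1,\dots,\lambda_i-1,i,\lambda_{i+1},\dots)$ is dominant. This forces $i(i+1)\le a$. Hence for $i\ge1$, the group $H^i(\bD^+)=H^{i+1}(\bD(R))$ vanishes unless $a\ge(i+1)(i+2)\ge i+3$.

\emph{Step 2: lower bounds.} We claim that the local cohomology satisfies
$$
H^i_\xi(\bD^+)=H^i_\xi(\bB)=0\qquad\text{for }i<b-a-1 .
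$$
The term $\bD^r$ sits in degree $r-1$, is Cohen--Macaulay of codimension $2r$, and vanishes at $\xi$ if $r>a$. So it contributes only in degree $b-r-1$, which proves the claim for $\bD^+$. The Grothendieck dual of $\bB$ is $R\Gamma(\cP^*\otimes\cT^*\otimes\cP)[2N]$, up to a twist. By factorization and (H4), its stalk at $\xi$ lies in degrees $\le a-1-2N$. By local duality, $H^i_\xi(\bB)$ is dual to the cohomology of this stalk in degree $-i-(2N+2-b)$. This proves the claim for $\bB$.

If $b=2a$, the same argument gives $H^{a-1}_\xi(\bD^+)=\bD^a_\xi$. This module is a sum of fields, indexed by a subset $S$ of size $a$ and a coset of the permutations of $S$. The summands are supported at distinct points of $\C^{2N}\times\C^{2N}\times\C^2$, and $\fS_N\times\fS_N$ permutes them transitively. So $\bD^a_\xi$ is a simple $\Lambda_\xi$-module.

\emph{Step 3: the complement of $\Sigma_3$.} Evaluation at the $N$ points gives a map $\cP\otimes\cT\to\cP^{\oplus N}$, and hence a map $\bB\to R^{\oplus N}=\bD^1$. We claim that away from $\Sigma_3$ it identifies $\bB$ with the kernel of the surjection $\bD^1\to\bD^2$. By factorization we may take $N\le2$, and only $N=2$ needs an argument. Then the isospectral Hilbert scheme is the blowup of the diagonal, with exceptional divisor $\mathcal D$, and $\cP\otimes\cT$ is the kernel of the difference map $\cP^{\oplus2}\to\cO_{\mathcal D}$. The transposition $\tau$ acts trivially on $\mathcal D$. So $f+g\tau\in R$ sends $\cP$ into the ideal of $\mathcal D$ exactly when $f+g$ vanishes on the diagonal, that is, when its image in $\bD^2$ is zero. Since $\bB$ lies in degree $0$ by Step 1, the claim follows.

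\emph{Step 4: extension.} The obstruction to extending this isomorphism to a map $\phi:\bD^+\to\bB$ lies in $\Hom_\Lambda(\bD^+,R\Gamma_{\Sigma_3}\bB[1])$. Filter the target by dimension of support. The pieces are sums of the complexes $R\Gamma_\xi\bB[1]$ with $a\ge3$. These lie in degrees $\ge a-2$, while $\bD^+_\xi$ lies in degrees $\le a-3$. So $\phi$ exists, and we replace it by its component of weight zero. It is compatible with the maps from $A\otimes R$, because this holds generically and $H^0(\bB)$ is torsion free over $Z(R)$.

Suppose that the cone $\mathcal C$ of $\phi$ is nonzero, and let $\xi$ be a generic point of its support. Then $a\ge3$ and $\mathcal C_\xi=R\Gamma_\xi\mathcal C$. By Steps 1 and 2, this complex lies in degrees between $b-a-2$ and $a-2$. Hence $b=2a$, and we have an exact sequence
$$
0\to H^{a-2}(\mathcal C_\xi)\to H^{a-1}_\xi(\bD^+)\to H^{a-1}_\xi(\bB)\to0 .
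$$
The middle term is simple and the first is nonzero, so $H^{a-1}_\xi(\bB)=0$. Let $\mathsf e\in\C[\fS_N]$ be the symmetrizer. The complex $\bD(R)\mathsf e=\bD(A^{\otimes N})$ is a tensor product over $\C[x_0,y_0]$ of $N$ surjections. So $\bD^+\mathsf e$ resolves the ring in (H3), which is $\bB\mathsf e$. Therefore $H^{a-1}_\xi(\bB)\mathsf e\cong\bD^a_\xi\mathsf e\ne0$. This contradiction shows that $\phi$ is an isomorphism.
\end{proof}

\subsection{Towers}
Let $c$ be a variable of weight $\hbar$ and degree $0$. Put
$$
\mathcal W=\C[c]\langle x,y\rangle/(yx-xy-c),\qquad R_c=\mathcal W^{\otimes N}\rtimes\fS_N ,
$$
with tensor products over $\C[c]$. For $K\in D(R_c)$, let $\bar K\in D(R)$ be its derived reduction modulo $c$. Let $\res:D(R)\to D(R_c)$ be restriction of scalars.

Put $\sA=A_k[\theta]$, where $\theta$ is an odd variable of degree $-1$ and weight $\hbar$. Let $\sA_c$ be $\sA[c]$ with the differential $\theta\mapsto c$. It is a free resolution of $A_k$ over $\C[c]$, so
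$$
\sA_c\otimes_{\C[c]}K\cong\res(A_k\otimes\bar K).
$$

\begin{Definition}
A tower consists of objects $K_0,K_1,\ldots$ of $D(R_c)$, an isomorphism $\bar K_0\cong M_0$, and distinguished triangles
$$
K_{d+1}\xrightarrow{\ \epsilon\ }\sA_c\otimes_{\C[c]}K_d\xrightarrow{\ \res(\ev)\ }\res\sT(\bar K_d)\longrightarrow K_{d+1}[1].
$$
Composing the maps $\epsilon$ modulo $c$ gives maps $\epsilon_d:\bar K_d\to\sA^{\otimes d}\otimes M_0$.
\end{Definition}

\begin{Proposition}\label{tower}
\begin{enumerate}
\item[(a)] For any two towers there are isomorphisms $\gamma_d:\bar K_d\to\bar K'_d$ with $\epsilon_d'\gamma_d=\epsilon_d$.
\item[(b)] The maps $\sh^i(\epsilon_d)$ are injective.
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $\Theta M=\overline{\res M}$. There is a natural triangle $\theta M\to\Theta M\to M$, where $\theta M=\hbar M[1]$. If $M=\bar K$, the resolution $K[\theta]$ of $\res M$ splits this triangle.

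(a) Consider the isomorphism $\sA_c\otimes K_0\cong\res(A_k\otimes M_0)\cong\sA_c\otimes K_0'$. Modulo $c$ it compares two splittings of $\Theta M_0$, so it differs from the identity by a map $M_0\to\theta M_0$. The Koszul resolution of $M_0$ is generated in $q$-degree zero, while $\hbar M_0$ lies in positive $q$-degrees. So this map vanishes. Now complete the isomorphism to an isomorphism of triangles, obtaining $K_1\cong K_1'$. Since $\ev$ is natural, we get in the same way $K_{d+1}\cong K_{d+1}'$ from $K_d\cong K_d'$, compatibly with $\epsilon$. Reduce modulo $c$.

(b) Apply the natural triangle to the truncation map $\tau_{\le i}M\to M$, taken on $\Hilb$. This shows that the connecting maps on cohomology sheaves vanish. So, up to a twist of the first term, there are natural exact sequences
$$
0\to\sh^{i+1}(M)\to\sh^i(\Theta M)\to\sh^i(M)\to0 .
$$
Suppose that the sheaves $\sh^i(\bar K_d)$ are supported on $C^k=0$. For $d=0$ this is Lemma \ref{springer}(c). The map $A_k\otimes\cO\to\cT$ is onto along this set. Hence $\ev:A_k\otimes\bar K_d\to\sT(\bar K_d)$ is onto on every $\sh^i$, and so is $\Theta(\ev)$. It follows that $\bar K_{d+1}\to\sA\otimes\bar K_d$ is injective on every $\sh^i$. In particular $\bar K_{d+1}$ satisfies the same support condition, and we conclude by induction.
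\end{proof}

\subsection{The tower of $X$}
Let $Z_d=Q_{(1,\dots,1)}$ be the Quot scheme of chains with $d$ steps of length one. The quotient $L_i=\cK_{i-1}/\cK_i$ is a line bundle on which $x$ acts by a function $s_i$. The variety $Z_{d+1}$ is the projective bundle of rank one quotients of $\cK_d$ over $Z_d\times\bA^1$. So the projective bundle formula gives
\begin{equation}\label{pb}
\sA^{\otimes d}\cong\bH^*(Z_d,\Omega),
\end{equation}
where $x,y,\theta$ in the $i$th factor go to $s_i$, $\eta_i$, $-ds_i$. Here $\eta_i=\pm c_1(L_i)$, with a universal sign fixed below.

Let $\cE$ be a locally free sheaf with an action of $x$. Let $\iota$ be the contraction of $J(\cE)$ with the Euler field, so that $\iota(de)=e$. Put
$$
F(\cE)=\big(J(\cE)[y],\ y\iota\big).
$$
This is a dg module over $\Omega\otimes A$, and $F$ is an exact functor. For the trivial bundle, $F(V[x]\otimes\cO)\simeq\Omega\otimes V[x]$, with $y$ acting by zero.

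Translation of $\bA^1$ gives a vector field $w$ on $Z_d$ with $w(s_i)=1$. The operator $\nabla=w+\partial_x$ preserves each $\cK_i$. Extend the contraction $\iota_w$ to $J(\cK_i)$ by $\iota_w(e)=0$ and $\iota_w(de)=\nabla e$. Then $[\iota_w,x]=\iota$. Put $\Omega_c=(\Omega[c],-c\iota_w)$ and
$$
F_c(\cK_i)=\mathcal W\otimes_{\C[x]}J(\cK_i),\qquad\partial(P\otimes f)=Py\otimes\iota f-cP\otimes\iota_wf .
$$
The relation $[\iota_w,x]=\iota$ shows that $\partial$ is well defined. This is a dg module over $\Omega_c$ with a commuting action of $\mathcal W$, and it reduces to $F(\cK_i)$ modulo $c$. Locally it is an extension of two free $\Omega_c$-modules, so tensoring with it preserves quasi-isomorphisms. Define
$$
K_d=R\Gamma\big(Z_d,F_c(\cK_d)^{\otimes N}\big)\in D(R_c),
$$
with the tensor product over $\Omega_c$.

\begin{Proposition}\label{towerX}
The $K_d$ form a tower. The map $\epsilon_d$ is induced by the inclusion $\cK_d\subset V[x]\otimes\cO$ and by (\ref{pb}).
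\end{Proposition}
\begin{proof}
Clearly $\bar K_0\cong M_0$. Write $Z=Z_d$, $Z'=Z_{d+1}$, $\cK=\cK_d$, $\cK'=\cK_{d+1}$, $L=L_{d+1}$ and $x_0=s_{d+1}$. Let $\Omega'=\Omega_{Z'}/(dx_0)$ be the algebra of forms relative to $x_0:Z'\to\bA^1$, and put $F'=\Omega'\otimes_\Omega F$. Since $\iota_w(dx_0)=1$, the map $\Omega_{Z',c}\to\Omega'$ which kills $c$ and $dx_0$ is a quasi-isomorphism.

The bundle $L$ is equivariant under translations, so $\eta_{d+1}$ lifts to a class in $\bH^0(\Omega_{Z',c})$. Cup product with monomials in $x_0$, $\eta_{d+1}$, $-dx_0$ gives the right horizontal maps in the commutative diagram
$$
\begin{array}{ccccc}
K_{d+1}&\to&R\Gamma(Z',F_c(\cK)^{\otimes N})&\leftarrow&\sA_c\otimes K_d\\
\downarrow&&\downarrow&&\downarrow\\
\res R\Gamma(Z',F'(\cK')^{\otimes N})&\to&\res R\Gamma(Z',F'(\cK)^{\otimes N})&\leftarrow&\res(A_k\otimes\bar K_d).
\end{array}
$$
The vertical maps are isomorphisms. So are the right horizontal maps, by the projective bundle formula. We define $\epsilon$ by the top row, which gives the stated description of $\epsilon_d$. It remains to identify the cone of the bottom row.

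The complement of the zero section in $L^{-1}$ over $Z'$ is also the complement of the zero section in the rank $k$ bundle $\cK^*$ over $Z\times\bA^1$. Take the forms on this space relative to $\bA^1$, adjoin a variable $y_0$, and use the differential $y_0\iota$. Let $\cS_r$ be the part of degree $r$ along the fibers, regarded as a complex on $Z'$. If $e$ is a local generator of $L$, then
$$
\bigoplus_r\cS_r=\Omega'[y_0,e^{\pm1},de],\qquad\partial(de)=y_0e .
$$
We use three properties of these complexes.
\begin{enumerate}
\item[(i)] The map $\Omega'\to\cS_0$ is a quasi-isomorphism, and $y_0$ represents $\pm c_1(L)$. This fixes the sign of $\eta_{d+1}$. So the direct image of $\cS_0$ on $Z$ is $\Omega_Z\otimes A_k$.
\item[(ii)] $\cS_1=F'(L)$, with $(x,y)=(x_0,y_0)$. It is locally free of rank one over $\cS_0$, and $\cS_r$ is its $r$th power.
\item[(iii)] For $r\ge1$, the direct image of $\cS_r$ on $Z$ is $\Sym^r_{\Omega_Z\otimes A}F(\cK)$.
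\end{enumerate}
The first two are clear from the local description. For (iii), trivialize $\cK$ locally on $Z\times\bA^1$. The terms of $\cS_r$ become sums of line bundles $\cO(r-j)$ on $\bP^{k-1}$ with $0\le j\le k$. Since $r-j>-k$, these have no higher cohomology, and their sections are the polynomial forms of degree $r$ on $\cK^*$.

By (i), (ii) and the sequence $0\to\cK'\to\cK\to L\to0$, we have a quasi-isomorphism
$$
F'(\cK')\to\big[F(\cK)\otimes_{\Omega_Z}\cS_0\to\cS_1\big].
$$
Take the $N$th tensor power of the right side over $\cS_0$. It is the total complex of a cube whose term at $S$ is $F(\cK)^{\otimes S^c}\otimes\cS_{|S|}$. For $M=F(\cK)^{\otimes N}$ we have $M_S=F(\cK)^{\otimes S^c}\otimes\Sym^{|S|}_{\Omega_Z\otimes A}F(\cK)$, so $\bD(M)$ maps to the direct image of this cube. By (i) and (iii), the map is a quasi-isomorphism on the subcomplex in which $\bD^0(M)=A\otimes M$ is replaced by $A_k\otimes M$.

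Now $M$ is a bounded complex of flat $R$-modules, and $R\Gamma(Z,-)$ commutes with $\bD^+\otimes^L_R-$. We obtain a distinguished triangle
$$
R\Gamma(Z',F'(\cK')^{\otimes N})\to A_k\otimes\bar K_d\to\bD^+\otimes^L_R\bar K_d ,
$$
whose first map is the bottom row of the diagram. By Theorem \ref{mac}, the second map is $\ev$.
\end{proof}

\subsection{The tower of $X^!$}
Let $\cM_c$ be the Rees module of $\cM$, graded so that $\cM_c/c=\cO_\fX$. The algebra $R_c$ acts on it, with $y_i=c\,\partial_{x_i}$. Pull it back along $B$. Since $\cM$ is a $G$-equivariant filtered $\mathcal D$-module, the result descends to $Y_\alpha$, together with the operator $c\,d:\cM_c\to\Omega^1\otimes\cM_c$. The de Rham differential also acts on $E(\cK^!)$. Define
$$
\mathcal C_d=\big(\cM_c\otimes_\cO E(\cK^!)^{\otimes d},\ c\,d+dW\wedge\big),
$$
$$
K_d^!=\bigoplus_\alpha v^\alpha\hbar^{\delta_\alpha}t^Nq^{-\binom N2}R\Gamma(Y_\alpha,\mathcal C_d)[N+2\delta_\alpha],
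$$
where the tensor power is taken over $\Omega$. Modulo $c$, the differential is multiplication by
$$
\omega=dW-\tr(C\,dB)=\tr((\nu-C)\,dB)+\tr(B\,d\nu).
$$
The complex is exact where $\omega\ne0$. On the zero set of $\omega$ we have $C=\nu$, so $I$ is cyclic for $B$ and $C$. We may therefore restrict to the variety $\tilde Y_\alpha$ of points of $Y_\alpha$ together with a matrix $C$ such that $(B,C,I)\in\Hilb$. Let $\rho:\tilde Y_\alpha\to\Hilb$ be the projection. The projection formula gives
\begin{equation}\label{phi}
R\Gamma(\bar{\mathcal C}_d)=\Phi\big(R\rho_*(E(\cK^!)^{\otimes d},\omega\wedge)\big),\qquad R\Gamma(\cT\otimes\bar{\mathcal C}_d)=\sT\big(R\Gamma(\bar{\mathcal C}_d)\big).
\end{equation}

\begin{Proposition}\label{towerY}
The $K^!_d$ form a tower. The map $\epsilon^!_d$ is induced by the inclusion $\cK^!\subset A_k\otimes\cO$, and so it is $\fS_d$-equivariant.
\end{Proposition}
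\begin{proof}
We first compute $\bar K_0^!$. Enlarge $\tilde Y_\alpha$ by dropping the equation $[B,C]=0$ and adding a covector $j\in(\C^N)^*$. Consider $\omega+j\,dI$ as a section of the cotangent bundle of $\fg\times T^*Fl_\alpha\times\C^N$. We apply (\ref{kos}) to its Koszul complex in two ways.

Contraction with $\fg$ sends the section to $Ij\pm[B,C]$. This is a regular section which cuts out $\tilde Y_\alpha$, by the ADHM description of $\Hilb$ \cite{Na}. So the Koszul complex is
$$
\hbar^{-N^2}(\Omega_{Y_\alpha},\omega\wedge)|_{\tilde Y_\alpha}[-N^2].
$$
On the other hand, the components $\nu-C$ and $j$ along $dB$ and $dI$ form a regular sequence. So the Koszul complex is also
$$
t^{-N^2}\hbar^{-N}\det\cT^{-1}\otimes\big(\Omega_{T^*Fl_\alpha},\tr(B\,d\nu)\wedge\big)\big|_{C=\nu,\ j=0}[-N^2-N].
$$
On the support of this complex, $B$ commutes with $\nu$ and $\nu^k=0$. There the stability condition of $Y_\alpha$ is equivalent to the cyclicity of $I$. Hence Lemma \ref{springer}(b) computes the direct image on the space of quadruples $(B,C,I,j)$. The result is a single shifted sheaf, and therefore
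$$
R\rho_*(\Omega_{Y_\alpha},\omega\wedge)\cong q^{N^2}\hbar^{-N-\delta_\alpha}\,\cG_\alpha\otimes\det\cT^{-1}[-N-2\delta_\alpha].
$$
By (\ref{phi}) and Lemma \ref{springer}(c), $\bar K_0^!\cong M_0$.

For a locally free sheaf $\cE$, the rules $c\mapsto0$, $e\mapsto0$, $de\mapsto e$ define a natural chain map
$$
\mathcal C_d\otimes_\Omega E(\cE)\to\cE\otimes\bar{\mathcal C}_d .
$$
Locally it is a sum of copies of the map from the cone of $c:\mathcal C_d\to\mathcal C_d$ to the cokernel. So it is a quasi-isomorphism. Also $\mathcal C_d\otimes_\Omega E(A_k\otimes\cO)=\sA_c\otimes\mathcal C_d$. The sequence $0\to\cK^!\to A_k\otimes\cO\to\cT\to0$ and (\ref{phi}) now give a triangle
$$
K^!_{d+1}\to\sA_c\otimes K_d^!\xrightarrow{\ \res(\ev')\ }\res\sT(\bar K^!_d).
$$
Here $\ev'$ sends $x^ry^i$ to multiplication by $B^r\nu^iI$, whereas $\ev$ uses $B^rC^iI$. We must show that these maps are homotopic.

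Put $\mathbf I=(I,\nu I,\dots,\nu^{k-1}I):\C^k\to\C^N$. Stability says that the map
$$
\C^k[x]\oplus\C^N[x]\to\C^N[x],\qquad(f,g)\mapsto\mathbf If-(x-B)g,
$$
is onto, and its kernel is $\cK^!$. Let $\ell\in\Hom(\C^N,\C^k)$ act by
$$
B\mapsto B+\mathbf I\ell,\qquad(f,g)\mapsto(f-\ell g,\,g),
$$
fixing $\mathsf F$, $\nu$ and $I$. This is state feedback from control theory; the same kind of action appears in \cite{Ta}. It preserves stability and acts on $\cK^!$. The corresponding contractions $\iota_\ell$ are $\cO$-linear and $G$-equivariant in $\ell$, and they anticommute with the contractions by $\fg$. So they descend to $k$ operators $E(\cK^!)^{\otimes d}\to\cT\otimes E(\cK^!)^{\otimes d}$ on $\tilde Y_\alpha$. Since
$$
[\omega\wedge,\iota_\ell]=\tr\big((\nu-C)\mathbf I\ell\big),
$$
multiplication by $(\nu-C)\nu^iI$ is null-homotopic for $i<k$. Composing these homotopies with the endomorphism $C$ of $\cT$, we find by induction that $C^iI$ is homotopic to $\nu^iI$. Composing with $B^r$ gives $\ev'=\ev$ in $D(R)$.
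\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\dd$ and put $d=|\dd|$. Let $\cH_{N,\dd}$ and $\cH^!_{N,\dd}$ be the parts of the vertex spaces of degree $N$ in the weights of $U$ and of weight $z^\dd$. For $M\in D(R)$ put
$$
\Xi(M)=z^\dd t^{-N}\big((\C\otimes^L_{\C[\yy]}M)\otimes U^{\otimes N}\otimes\sgn\big)^{\fS_N}[-N].
$$
Since $F(\cK)/y=J(\cK)$ and $E(\cK)=t^{-1}J(\cK)[-1]$, we have
$$
\cH_{N,\dd}=H^*\,\Xi\big(R\Gamma(Q_\dd,F(\cK)^{\otimes N})\big).
$$
Next apply Lemma \ref{proj} to $Y_{\alpha,\beta}\to Y_\alpha$, with $\mathsf E=\Sym^\dd E(\cK^!)$ and the form $dW$. Before taking the quotient by $G$, this map is a smooth base change of $\tilde\fg_\beta\to\fg$. So its sheaf $\cG(\pi)$ is induced by $\cG_\beta$, with $\vartheta=-\tr(C\,dB)$. By Lemma \ref{springer}(a),
$$
\cH^!_{N,\dd}=H^*\,\Xi\big((\bar K_d^!)^{\fS_\dd}\big).
$$
It therefore suffices to prove that
\begin{equation}\label{final}
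R\Gamma(Q_\dd,F(\cK)^{\otimes N})\cong(\bar K^!_d)^{\fS_\dd}\qquad\text{in }D(R).
\end{equation}

The map $\pi:Z_d\to Q_\dd$ is projective and surjective. Where the $s_i$ are distinct, it is a Galois covering with group $\fS_\dd$, and this group permutes the pairs $(s_i,L_i)$. On $Q_\dd$ we have $\Omega=\mathcal Hom_\cO(\Omega,\Omega^{top})$. So the Grothendieck trace on top forms extends by adjunction to a map $\pi_*:R\pi_*\Omega_{Z_d}\to\Omega_{Q_\dd}$ in the derived category of $\Omega_{Q_\dd}$-modules. The composition $\pi_*\pi^*$ preserves the degree of forms, so it is multiplication by a function. This function equals $|\fS_\dd|$ generically, and hence everywhere. Tensoring with $F(\cK)^{\otimes N}$, we see that the left side of (\ref{final}) is the image of the idempotent
$$
e=\pi^*\pi_*/|\fS_\dd|\in\operatorname{End}(\bar K_d).
$$

By (\ref{pb}), $\bH^*(Z_d,\Omega)$ is free over $\C[s_1,\dots,s_d]$. So it embeds in the cohomology of the open set where the $s_i$ are distinct. There $\pi^*\pi_*$ is the sum over $\fS_\dd$. Let $e_\dd$ be the symmetrizer of $\fS_\dd$ acting on $\sA^{\otimes d}$. Since $\pi^*$ and $\pi_*$ commute with the inclusion $\cK\subset V[x]\otimes\cO$, Proposition \ref{towerX} gives
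$$
\epsilon_d\,e=e_\dd\,\epsilon_d .
$$
The right side of (\ref{final}) is the image of the symmetrizer $e^!\in\operatorname{End}(\bar K^!_d)$. By Proposition \ref{towerY}, $\epsilon^!_d\,e^!=e_\dd\,\epsilon^!_d$.

Let $\gamma_d:\bar K_d\to\bar K^!_d$ be the isomorphism of Proposition \ref{tower}(a). Then
$$
\epsilon_d^!(\gamma_de-e^!\gamma_d)=\epsilon_de-e_\dd\epsilon_d=0 .
$$
By Proposition \ref{tower}(b), the maps $\gamma_de$ and $e^!\gamma_d$ agree on every $\sh^i$. Hence $e^!\gamma_d$ restricts to a map from the image of $e$ to the image of $e^!$ which is an isomorphism on every $\sh^i$. By (H2), it is an isomorphism. This proves (\ref{final}), and the theorem follows by summing over $N$ and $\dd$. \qed

\end{document}
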